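\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sN}{\mathsf N}
\newcommand{\Qp}{\mathsf Q_+}
\newcommand{\ee}{\mathbf e}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Colored torus knot homology is $q$--holonomic}
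\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuji, Gukov and Su\l kowski conjectured that the Poincar\'e polynomials of the
colored HOMFLY homology of a knot satisfy a linear $q$--difference equation in
the color, the quantum super-$A$--polynomial. We prove that such an equation
exists for every positive torus knot, and more generally for the Coxeter knot of
every triangular partition. We prove the same for the DAHA superpolynomials of
all iterated torus knots, colored by Young diagrams with a bounded number of
rows, and for their DAHA--Jones polynomials in every reduced root system. The
first result comes from a vertex model for the homology. The other two come from
the fact that the projective action of $PSL_2(\Z)$ on the spherical double affine
Hecke algebra preserves $q$--holonomic families of operators.
\end{abstract}

\maketitle

\section{Introduction}

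\subsection{Recursions for Poincar\'e series}

The colored HOMFLY homology of a knot $K$ is a sequence of triply graded groups,
one for each symmetric power $\mathrm{Sym}^k$. Let $\cP_K(k)$ be its Poincar\'e
series. We use the theory built from Hogancamp's categorified Young symmetrizers
\cite{Ho}, with the unshifted gradings of \cite{HM}. Our variables $q,t,a$ are the
variables $t^{-1},q,a$ of that paper.

Write $(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$, and let $\qb kj$ be the Gaussian
binomial coefficient, which is zero unless $0\le j\le k$. The unknot $U$ has
\[
\cP_U(k)=q^{-\binom k2}\,\frac{(-a;q)_k}{(t;q)_k},
\]
and we put $\bar\cP_K=\cP_K/\cP_U$. For the positive trefoil,
\begin{equation}\label{eq.trefoil}
\bar\cP(k)=\sum_{j=0}^k (tq^k)^{k-j}\qb kj(-aq^k;q)_j .
\end{equation}
This sequence obeys a recursion of order two. If
\[
S(k)=\frac{(1+aq^k)\,\bar\cP(k+1)+tq^k(1-q^{k+1})\,\bar\cP(k)}{1+aq^{2k+1}},
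\]
then $S(k)=(1+aq^{2k})\,\bar\cP(k)+tq^{2k}S(k-1)$ for $k\ge1$.

A sequence $f(k)\in\Q(a,q,t)$ is called \emph{$q$--holonomic} if it satisfies a
nontrivial relation
\begin{equation}\label{eq.rec}
\sum_{j=0}^d b_j(q^k)\,f(k+j)=0,\qquad b_j\in\Q(a,q,t)[x].
\end{equation}
Fuji, Gukov and Su\l kowski \cite{FGS} conjectured in 2012 that the colored
Poincar\'e polynomials of every knot have this property. They called the operator
in \eqref{eq.rec} the \emph{quantum super-$A$--polynomial}. Euler characteristics
can be computed one crossing at a time, but dimensions of homology groups cannot,
so the known recursions for quantum invariants do not apply. We prove:

\begin{theorem}\label{thm.1}
Let $K$ be a positive torus knot or, more generally, the Coxeter knot of a
triangular partition. Then $\cP_K$ and $\bar\cP_K$ are $q$--holonomic.
\end{theorem}

These knots are recalled in Section~\ref{sub.sets}. They include the
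$(d,mnd+1)$--cable of the torus knot $T(m,n)$ for every $d\ge1$ \cite{CGHM}.

There is a second family of three-variable invariants, defined algebraically. For
torus knots they are the refined Chern--Simons invariants of Aganagic and Shakirov
\cite{AS}. Cherednik \cite{Ch2} constructed them from the double affine Hecke
algebra (DAHA); see \cite{GN} for the comparison. Cherednik and Danilenko
\cite{CD1} extended them to iterated torus knots. For these invariants we can
allow more general colors. The definition of $q$--holonomicity in several
variables is recalled in Section~\ref{sec.holo}.

\begin{theorem}\label{thm.2}
Fix an iterated torus knot and an integer $\ell\ge1$. The DAHA superpolynomial
$\mathcal H(\lambda;q,t,a)$, restricted to Young diagrams with at most $\ell$
rows, is a $q$--holonomic function of $(\lambda_1,\dots,\lambda_\ell)$.
\end{theorem}

\begin{theorem}\label{thm.3}
Fix an iterated torus knot and a reduced irreducible root system. The DAHA--Jones
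polynomial $JD(\lambda)$ is a $q$--holonomic function of the dominant weight
$\lambda$.
\end{theorem}

The normalizations are fixed in \eqref{eq.JD} and \eqref{eq.H}. In both theorems
the parameters $t$ and $a$ are independent of $q$.

\begin{remark}
The conjecture of \cite{FGS} for the homology of an arbitrary knot is not settled
here. We also do not address its companion statement, which describes the limit of
the operator at $q=1$.
\end{remark}

\begin{remark}
The leading coefficient in \eqref{eq.rec} vanishes for only finitely many $k$.
Hence, for each knot of Theorem~\ref{thm.1}, the recursion and finitely many colors
determine the graded ranks in all colors. Multiplying a sequence by $c^k$, or by a
power of $q$ quadratic in $k$, does not affect $q$--holonomicity.
\end{remark}

\subsection{Earlier work}

Garoufalidis and L\^e \cite{GL1} proved that the colored Jones function is
$q$--holonomic. Garoufalidis, Lauda and L\^e \cite{GLL} did the same for the
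HOMFLYPT polynomial with a bounded number of rows. We use the technique of
\cite{GL1} of passing holonomicity from matrix entries to matrix products. It rests
on closure properties which go back to Wilf--Zeilberger \cite{WZ} and Sabbah
\cite{Sa}, and which are proved in \cite{GL2}.

Refined recursions have been found example by example from closed formulas, often
conjectural ones. See \cite{FGS} for two-strand torus knots and the figure-eight
knot, and \cite{NRZS} for twist knots. Multisums for further knots are proposed in
\cite{KRSS}.

Hogancamp and Mellit \cite{HM} computed the colored homology of positive torus knots
by a recursion on pairs of binary words. The words grow with the color, so this
does not give a relation of the form \eqref{eq.rec}. Conners \cite{Co1,Co2} proved
row--column symmetry and doubly graded exponential growth for these knots, and Xu
\cite{Xu} studied the column-colored homology of two-strand torus knots. To our
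knowledge, the existence of \eqref{eq.rec} for a general torus knot was open, both
for the homology and for the DAHA superpolynomial.

\subsection{Plan of the proof}

Section~\ref{sec.holo} collects what we need about $q$--holonomic functions.

In Section~\ref{sec.homology} we unfold the recursion of Hogancamp and Mellit into a
sum over $k$--tuples of lattice paths. The weight of a tuple is a product over
vertices, and an exchange identity at each vertex removes the order of the paths.
What remains is a multisum whose number of variables does not depend on $k$. This
gives Theorem~\ref{thm.1}.

In Section~\ref{sec.daha} we treat an arbitrary root system. One generator of the
modular group acts simply in the basis of monomials, and the other in the basis of
Macdonald polynomials. We show that the change of basis and its inverse are
$q$--holonomic. This gives Theorem~\ref{thm.3}.

In Section~\ref{sec.super} we show that cabling with $r$ strands multiplies the
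number of rows by at most $r$. This reduces Theorem~\ref{thm.2} to a single group
$GL_N$.

\section{$q$--holonomic functions}\label{sec.holo}

\subsection{Definition}

Let $\K=\Bbbk(v)$, where $\Bbbk$ is a field of characteristic zero containing all
parameters other than $q$, and where $q=v^D$ for a fixed $D\ge1$. The \emph{quantum
torus} $\T_r$ is generated over $\K$ by $Q_i^{\pm1},E_i^{\pm1}$ for $1\le i\le r$.
The generators commute, except that $E_iQ_i=vQ_iE_i$. On functions $f\colon\Z^r\to\K$
the operator $Q_i$ is multiplication by $v^{n_i}$, and $E_i$ is the shift
$n_i\mapsto n_i+1$.

\begin{definition}
An element $f$ of a $\T_r$--module is \emph{$q$--holonomic} if the monomials of degree
at most $\nu$ in the $Q_i^{\pm1},E_i^{\pm1}$, applied to $f$, span a space of
dimension $O(\nu^r)$.
\end{definition}

From now on we say \emph{holonomic}. Functions defined on a cone are extended by zero.

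It is enough to test the monomials whose exponents lie in a given subgroup of finite
index in $\Z^{2r}$, since every monomial is one of these multiplied on the left by a
monomial from a fixed finite list. In particular, the choice of $D$ does not matter.
For $r=1$, counting dimensions shows that a holonomic sequence with values in
$\Q(a,q,t)$ satisfies a relation \eqref{eq.rec}.

\subsection{Closure properties}

\begin{fact}[{\cite[Theorems 5.2 and 5.3]{GL2}}]\label{fact.closure}
The class of holonomic functions is closed under
\begin{itemize}
\item sums and products;
\item composition with affine maps $\Z^s\to\Z^r$;
\item summation over some of the variables, provided that the sum has finitely many
nonzero terms for each value of the other variables.
\end{itemize}
\end{fact}

A function of one variable that satisfies a nontrivial recursion is holonomic. This
covers $c^n$, the indicator function of $\N$, and $(c;q^e)_n^{\pm1}$. The function
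$v^{n_1n_2}$ is holonomic too. By Fact~\ref{fact.closure}, so are the Gaussian binomial
coefficients, the powers of $v$ with an integral quadratic exponent, the indicator
functions of rational polyhedra, and
$(-aq^{n_1};q)_{n_2}=(-a;q)_{n_1+n_2}/(-a;q)_{n_1}$.

\subsection{A criterion}

The next lemma is a form of the counting argument of Bernstein and of \cite{WZ}. Fix a
finite set $\Phi\subset\Z^r\setminus\{0\}$. Let $\cR_\Phi$ be the localization of
$\K[Q^{\pm1}]$ at the binomials $1-cQ^\alpha$ with $\alpha\in\Phi$ and $c\in\K^*$.

\begin{lemma}\label{lem.criterion}
Consider a $\T_r$--module on which these binomials act invertibly. Let $M$ be a finitely
generated $\cR_\Phi$--submodule, stable under $E^b$ for all $b$ in a subgroup of finite
index in $\Z^r$. Then every element of $M$ is holonomic.
\end{lemma}

\begin{proof}
Let $\mathbf f$ be a finite column of generators of $M$ that contains the given element.
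In the subgroup, choose independent vectors $b_1,\dots,b_r$ with $\alpha\cdot b_i\ne0$
for all $\alpha\in\Phi$ and all $i$. There are a product $p$ of binomials and matrices
$A_i^\pm$ of Laurent polynomials such that $E^{\pm b_i}\mathbf f=p^{-1}A_i^\pm\mathbf f$.

Let $|n_i|\le\nu$, and compute $E^{n_1b_1}\cdots E^{n_rb_r}\mathbf f$ one step at a time.
The denominator is a product of shifts of $p$. A factor $1-cQ^\alpha$ of $p$ contributes
factors $1-cv^jQ^\alpha$ with $|j|\le C\nu$, for a constant $C$. Because
$\alpha\cdot b_i\neq0$, the values of $j$ are distinct within each of the $r$ runs of
steps. Hence all these denominators divide
\[
p_\nu=\prod_{(1-cQ^\alpha)}\ \prod_{|j|\le C\nu}(1-cv^jQ^\alpha)^r,
\]
where the first product runs over the factors of $p$ with multiplicity. The degree of
$p_\nu$ is $O(\nu)$, and so is that of the numerators. The span to be estimated therefore
consists of combinations of the entries of $p_\nu^{-1}\mathbf f$ with Laurent polynomial
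coefficients of degree $O(\nu)$. Its dimension is $O(\nu^r)$.
\end{proof}

\section{The colored homology of torus knots}\label{sec.homology}

\subsection{The recursion of Hogancamp and Mellit}

Let $u,w$ be words in $\{0,1\}$ with the same number $l$ of ones. Hogancamp and Mellit
associate to them a positive braid with $l$ distinguished parallel strands. Inserting the
finite symmetrizer $\mathbf K_l$ on these strands gives a complex $\mathbf C(u,w)$ of
Soergel bimodules.

\begin{fact}[{\cite[Section 1.1]{HM}}]\label{fact.HM}
The triply graded homology of $\mathbf C(u,w)$ is free and lies in even homological
degrees. Its graded rank $p(u,w)$ satisfies $p(\emptyset,\emptyset)=1$ and
\begin{align*}
p(u1,w1)&=(q^{1-l}+a)\,p(u,w), & p(u0,w1)&=p(u,1w),\\
p(u0,w0)&=q^{l}\,p(1u,1w)+tq^{l}\,p(0u,0w), & p(u1,w0)&=p(1u,w).
\end{align*}
Here $l$ is the number of ones in either word on the left-hand side.
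\end{fact}

Suppose that $l=1$ and that the braid closes to a knot $K$. Let $u^{(k)}$ be the word
obtained by repeating each letter of $u$ exactly $k$ times. The braid of
$(u^{(k)},w^{(k)})$ is the $k$--cable of the braid of $(u,w)$, and
\begin{equation}\label{eq.colored}
\cP_K(k)=\frac{p(u^{(k)},w^{(k)})}{(t;q)_k}.
\end{equation}
This is stated in \cite{HM} for torus knots, and the argument of \cite[Section 4]{HM} applies
to all these knots. Indeed, the projector that defines the colored homology is a one-sided
twisted complex of copies of $\mathbf K_k$, shifted by the monomials in $t,tq,\dots,tq^{k-1}$.
These shifts are even, so by Fact~\ref{fact.HM} no differential survives.

\subsection{Invariant sets}\label{sub.sets}

We follow the recursion by means of invariant subsets of $\Z$, an idea of Gorsky, Mazin and
Vazirani \cite{GMV}. Let $m,n\ge1$, for the moment not necessarily coprime. A set
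$\Delta\subset\N$ with finite complement in $\N$ is \emph{$(m,n)$--invariant} if it contains
$\Delta+m$ and $\Delta+n$. Let $\chi\colon\Z\to\{0,1\}$ be its indicator function. At each
\emph{time} $i\in\Z$ define two words:
\begin{itemize}
\item $u_\Delta(i)$ lists $\chi(j)$ for $j=i-1,\dots,i-m$, omitting the $j$ with $j-n\in\Delta$;
\item $w_\Delta(i)$ lists $\chi(j)$ for $j=i-1,\dots,i-n$, omitting the $j$ with $j-m\in\Delta$.
\end{itemize}
They depend only on $\Delta\cap(-\infty,i)$, and they are empty for large $i$. Each has
\begin{equation}\label{eq.l}
l_\Delta(i)=\sum_{j=i-m}^{i-1}\bigl(\chi(j)-\chi(j-n)\bigr)=\sum_{j<i}\delta(j)
\end{equation}
ones, where $\delta(j)=\chi(j)-\chi(j-m)-\chi(j-n)+\chi(j-m-n)$.

Consider the passage from time $i$ to time $i+1$. If $i-m-n\in\Delta$, the words do not change.
Otherwise their last letters are $\chi(i-m)$ and $\chi(i-n)$, and both are removed. The letter
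$\chi(i)$ is put in front of $u$ if $i-n\notin\Delta$, and in front of $w$ if $i-m\notin\Delta$.
Invariance forces $\chi(i)=1$ unless both last letters are $0$, in which case either value is
allowed.

These are exactly the moves of Fact~\ref{fact.HM}. So the branches of the recursion that start
from $(u_\Delta(i_0),w_\Delta(i_0))$ correspond to the invariant sets that agree with $\Delta$
below $i_0$. With $l=l_\Delta(i)$, the factor collected at time $i$ is
\begin{equation}\label{eq.factors}
\begin{cases}
q^{1-l}(1+aq^{l-1}) & \text{if }\delta(i)=-1,\\
q^{l} & \text{if }\delta(i)=1,\\
tq^{l} & \text{if }i\notin\Delta,\\
1 & \text{otherwise.}
\end{cases}
\end{equation}

Now let $m,n$ be coprime, let $\Gamma=m\N+n\N$, and fix an integer $0\le c<mn$. Since
\[
\sum_{i\in\Gamma}x^i=\frac{1-x^{mn}}{(1-x^m)(1-x^n)},
\]
the function $\delta$ of $\Gamma$ is $1$ at $0$, is $-1$ at $mn$, and vanishes elsewhere. Thus
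\[
u=u_\Gamma(c+1),\qquad w=w_\Gamma(c+1)
\]
each contain a single $1$. For $c=0$ they are $10^{m-1}$ and $10^{n-1}$, and the knot is $T(m,n)$.
In general the knot is the Coxeter knot of the triangular partition
$\{(x,y)\in\Z_{>0}^2: nx+my<mn-c\}$, and every triangular partition has this form. This is proved
in \cite{CGHM}; see Sections 1.1 and 1.2 there, where words are read in the opposite direction.

We fix $m,n,c$ for the rest of the section. Put
\[
G=\{i>c: i\notin\Gamma\},
\]
and let $\cI$ be the set of $(m,n)$--invariant sets with $\Gamma\subset\Delta\subset\Gamma\cup G$.
Both $G$ and $\cI$ are finite. For a tuple $(\Delta_0,\dots,\Delta_{k-1})\in\cI^k$ put
\begin{equation}\label{eq.hL}
h=\sum_j\chi_j,\qquad L(i)=\sum_{i'=i-m}^{i-1}\bigl(h(i')-h(i'-n)\bigr),\qquad
d_j(i)=\sum_{j'<j}\delta_{j'}(i).
\end{equation}

\begin{lemma}\label{lem.tuples}
We have
\[
p(u^{(k)},w^{(k)})=q^{-\binom k2}\sum_{\cI^k}\ \prod_{j=0}^{k-1}
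\Bigl(\prod_{i\in G\setminus\Delta_j}tq^{L(i)+d_j(i)}
\prod_{\delta_j(i)=-1}\bigl(1+aq^{L(i)+d_j(i)-1}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Interleave the tuple into the $(km,kn)$--invariant set $\hat\Delta=\bigcup_j(k\Delta_j+j)$. The sets
obtained are exactly those that agree with $\bigcup_j(k\Gamma+j)$ below $k(c+1)$. Their words at time
$k(c+1)$ are $u^{(k)}$ and $w^{(k)}$. So the left-hand side is the sum over $\cI^k$ of the products of
the factors \eqref{eq.factors}, taken at the times $ki+j$ with $i>c$.

We have $\hat\delta(ki+j)=\delta_j(i)$. By \eqref{eq.l}, the number of ones at time $ki+j$ is
$l=L(i)+d_j(i)$. When $l$ changes to $l'=l\mp1$, the monomial $q^{1-l}$ or $q^l$ in
\eqref{eq.factors} equals $q^{\binom{l'}2-\binom l2}$. As $l$ goes from $k$ to $0$, these monomials
multiply to $q^{-\binom k2}$. The remaining factors are those in the statement, because
$\delta_j(i)=-1$ implies $i>c$.
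\end{proof}

\subsection{Local weights}

Give the lattice point $(x,y)$ the \emph{label} $nx-my$. An east step $\sE$ adds $n$ to the label, and
a north step $\sN$ subtracts $m$. Distinct points of $[0,m]\times[0,n]$ have distinct labels, except for
the two corners with label $0$.

We recall the usual bijection between invariant sets containing $0$ and lattice paths from $(0,0)$ to
$(m,n)$ with nonnegative labels. The set $B=\Delta\setminus(\Delta+m+n)$ has one element in each class
modulo $m+n$. Send $i\in B$ to $i-m$ if $i-m\in\Delta$, and to $i+n$ otherwise. This map preserves $B$ and
adds $n$ modulo $m+n$, so it is a single cycle. Following the cycle from $0$ gives the path. Conversely,
the set $B$ of labels of a path gives back $\Delta=B+(m+n)\N$.

The indicator functions of three events at the label $i$ are
\begin{equation}\label{eq.steps}
\begin{aligned}
\text{the path arrives by $\sE$:}&\quad \chi(i-n)-\chi(i-m-n),\\
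\text{the path arrives by $\sN$:}&\quad \chi(i)-\chi(i-n),\\
\text{the path leaves by $\sE$:}&\quad \chi(i)-\chi(i-m).
\end{aligned}
\end{equation}
Thus $\delta(i)$ is the third minus the first. In particular, $\delta(i)=-1$ exactly when the path arrives
by $\sE$ and leaves by $\sN$.

\begin{lemma}\label{lem.local}
For $\Delta,\Delta'\in\cI$, the sum $\sum_{i\in G\setminus\Delta}\delta'(i)$ is the number of vertices at
which the path of $\Delta'$ arrives by $\sE$ and the path of $\Delta$ arrives by $\sN$.
\end{lemma}

\begin{proof}
For $i\le c$ the function $\delta'$ vanishes except at $0$, and $0\in\Delta$. So the sum equals
$\sum_{i\in\Z}(1-\chi(i))\delta'(i)$. The function $f(i)=\chi'(i-n)-\chi'(i-m-n)$ has finite support, and
$\delta'(i)=f(i+n)-f(i)$. Summation by parts gives $\sum_if(i)(\chi(i)-\chi(i-n))$. Now use
\eqref{eq.steps}.
\end{proof}

Take a tuple in $\cI^k$ and a vertex with label $i>0$. List the paths through this vertex in the order of
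their indices. Their arriving steps form a word $\sigma$ in $\{\sE,\sN\}$, and their departing steps form a
word $\sigma'$. Let $s_j$ and $s'_j$ count the letters $\sE$ before position $j$ in $\sigma$ and in
$\sigma'$. Define
\[
\omega_y(\sigma,\sigma')=\prod_{\sigma_j=\sN}q^{s_j}
\prod_{\sigma_j=\sE,\ \sigma'_j=\sN}\bigl(1+yq^{s'_j-s_j}\bigr).
\]
For the path in position $j$, the number $d$ of \eqref{eq.hL} equals $s'_j-s_j$. Together with
Lemma~\ref{lem.local}, this shows that the summand in Lemma~\ref{lem.tuples} is
\begin{equation}\label{eq.summand}
\prod_{i\in G}\bigl(tq^{L(i)}\bigr)^{k-h(i)}\ \prod_{i>0}\omega_{aq^{L(i)-1}}\bigl(\sigma(i),\sigma'(i)\bigr).
\end{equation}
The label $0$ contributes nothing, since no path arrives there by $\sE$.

Put
\[
V(\alpha,\alpha',\beta';z)=\sum_{r\ge0}q^{(\alpha-r)(\beta'-r)}\qb{\alpha'}{\alpha-r}\qb{\beta'}{r}(-z;q)_r .
\]
The next identity is of the kind used in the fusion of vertex models \cite{KRS}.

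\begin{lemma}\label{lem.exchange}
Let $\sigma'$ be any word with $\alpha'$ letters $\sE$ and $\beta'$ letters $\sN$. The sum of
$\omega_y(\sigma,\sigma')$ over all words $\sigma$ of the same length with $\alpha$ letters $\sE$ equals
$V(\alpha,\alpha',\beta';yq^{\alpha'-\alpha+1})$.
\end{lemma}

\begin{proof}
We first show that the sum does not change when $\sigma'_j\sigma'_{j+1}=\sE\sN$ is replaced by $\sN\sE$. Fix the
letters of $\sigma$ outside the positions $j,j+1$. This fixes the number of letters $\sE$ in these two positions,
and hence all factors at the other positions. Put $s=s_j$ and $z=yq^{s'_j-s_j}$. The product of the factors at
$j$ and $j+1$ is given by the table
\[
\begin{array}{c|cccc}
\sigma_j\sigma_{j+1} & \sN\sN & \sE\sE & \sE\sN & \sN\sE\\ \hline
\sigma'_j\sigma'_{j+1}=\sE\sN & q^{2s} & 1+z & q^{s+1} & q^s(1+qz)\\
\sigma'_j\sigma'_{j+1}=\sN\sE & q^{2s} & 1+z & q^{s+1}(1+z) & q^s
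\end{array}
\]
The rows agree in the first two columns. In each row the last two entries add up to $q^s(1+q+qz)$.

We may therefore take $\sigma'=\sE^{\alpha'}\sN^{\beta'}$. Let $r$ be the number of letters $\sE$ among the last
$\beta'$ letters of $\sigma$. The second product in $\omega_y$ is then $(-yq^{\alpha'-\alpha+1};q)_r$. The exponent
in the first product counts the pairs in which an $\sE$ precedes an $\sN$. The pairs inside the two blocks give the
two binomial coefficients, and there are $(\alpha-r)(\beta'-r)$ other pairs.
\end{proof}

\subsection{A multisum formula}

\begin{proposition}\label{prop.multisum}
For the knot $K$ given by $(m,n,c)$,
\[
\cP_K(k)=\frac{q^{-\binom k2}}{(t;q)_k}\sum_h\ \prod_{i\in G}\bigl(tq^{L(i)}\bigr)^{k-h(i)}
\prod_{i=1}^{mn}V\bigl(\alpha_i,\alpha'_i,\beta'_i;aq^{L(i+1)}\bigr).
\]
The sum runs over the functions $h\colon\Z\to\Z$ that equal $k$ on $\Gamma$, vanish outside $\Gamma\cup G$, and satisfy
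$h(i)\le h(i+m)$ and $h(i)\le h(i+n)$. The function $L$ is given by \eqref{eq.hL}, and
\[
\alpha_i=h(i-n)-h(i-m-n),\quad \alpha'_i=h(i)-h(i-m),\quad \beta'_i=h(i-m)-h(i-m-n).
\]
\end{proposition}

\begin{proof}
The functions $h$ in the statement are the sums $\sum_j\chi_j$ of tuples in $\cI^k$, as one sees by taking level sets.
By \eqref{eq.steps}, fixing $h$ is the same as fixing the number of paths on every edge. At the label $i$, exactly
$\alpha_i$ paths arrive by $\sE$, while $\alpha'_i$ leave by $\sE$ and $\beta'_i$ leave by $\sN$. Every $k$--tuple of
paths with these edge numbers has $\sum_j\chi_j=h$, and so it lies in $\cI^k$.

Such a tuple can be built backwards from $(m,n)$. When we reach a vertex we know which paths pass through it, and its
arrival word tells us which of them come from the west. So the tuples correspond to arbitrary choices of an arrival word
at each vertex, with the prescribed numbers of letters. The departure word at $(x,y)$ depends only on the arrival words at
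vertices with larger $x+y$.

Sum \eqref{eq.summand} over the arrival words one vertex at a time, in order of increasing $x+y$. By
Lemma~\ref{lem.exchange}, each summation gives a factor $V$ which does not depend on the words that remain. Its last
argument is $aq^{L(i)+\alpha'_i-\alpha_i}=aq^{L(i+1)}$. If $i$ is not a label, then $V=1$. The formula now follows from
Lemma~\ref{lem.tuples} and \eqref{eq.colored}.
\end{proof}

For the trefoil, $(m,n,c)=(2,3,0)$ and $G=\{1\}$. Put $j=h(1)$. Then $L(1)=k$, and the nontrivial vertex factors are
\[
(-aq^k;q)_j,\qquad \qb kj(-aq^{k-j};q)_j,\qquad (-a;q)_{k-j}
\]
at $i=3,4,6$. This gives \eqref{eq.trefoil}.

\subsection{Proof of Theorem \ref{thm.1}}

Expand each factor $V$ in Proposition~\ref{prop.multisum}. The result is a finite sum over $|G|+mn$ integer variables, and
this number does not depend on $k$. The quantities $L(i),\alpha_i,\alpha'_i,\beta'_i$ are linear forms in $k$ and these
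variables, and the range of summation is cut out by finitely many linear inequalities. So the summand is a product of the
holonomic functions listed after Fact~\ref{fact.closure}. Hence $\cP_K$ is holonomic. Since $1/\cP_U$ is holonomic, so is
$\bar\cP_K$. \qed

\section{DAHA--Jones polynomials for a root system}\label{sec.daha}

\subsection{Preliminaries}

Let $R$ be a reduced irreducible root system with Weyl group $W$ and weight lattice $P$, and let $(\alpha,\alpha)=2$ for
short roots. We also allow the case of $GL_N$, where $R=A_{N-1}$ and $P=\Z^N$. Let $\Qp$ be the monoid generated by the
positive roots. Choose $D$ with $D(P,P)\subset2\Z$. Let $\Bbbk$ contain independent parameters $t_\alpha^{1/2}$, one for each
root length, and put $q_\alpha=q^{(\alpha,\alpha)/2}$.

We view $\K[P]$, with basis $X_b$, as the ring of functions on a torus. The points $q^\mu$ (for $\mu\in P$) and $t^\rho$ of
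this torus are defined by
\[
X_b(q^\mu)=q^{(b,\mu)},\qquad X_b(t^\rho)=\prod_{\alpha>0}t_\alpha^{(b,\alpha^\vee)/2}.
\]
Let $Z^b$ be the operator $X_\mu\mapsto q^{(b,\mu)}X_\mu$. Let $\cR(X)$ be the localization of $\K[P]$ at all $1-cX_\alpha$ with
$\alpha\in R$ and $c\in\K^*$, and let $\cR(Z)$ be the same ring in the variables $Z$. We use the two algebras
\[
\cD=\bigoplus_{b\in P}\cR(X)\,Z^b,\qquad \cD'=\bigoplus_{b\in P}X_b\,\cR(Z).
\]

Let $\HH$ be the DAHA, in the conventions of \cite[Section 1]{CD1}. It is generated by elements $X_b,Y_b$ and a finite Hecke
algebra $H_0$ with symmetrizing idempotent $\ee$. We need the following standard results; see \cite[Chapter 3]{Ch1} and
\cite{Ma2}.

\begin{fact}\label{fact.daha}
(a) $\HH$ acts faithfully on $\K[P]$ as a subalgebra of $\cD\rtimes W$, and
\[
\HH=\K[X]\,H_0\,\K[Y]=\K[Y]\,H_0\,\K[X],\qquad \cR(X)\,\HH=\HH\,\cR(X)=\cD\rtimes W.
\]
(The last equalities hold because the standard basis of the affine Hecke algebra is triangular with respect to
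$P\rtimes W$, with units of $\cR(X)$ on the diagonal.)

(b) The spherical algebra $\cS=\ee\HH\ee$ acts on $\K[P]^W$ by $W$--invariant elements of $\cD$, and we identify it with its
image in $\cD$. It contains the operators of multiplication by $f\in\K[P]^W$. The elements of $\K[Y]^W$ act as the Macdonald
operators $L_f$, for $f\in\K[P]^W$. The monic Macdonald polynomials $P_\lambda$ satisfy
$L_fP_\lambda=f(q^\lambda t^\rho)P_\lambda$.

(c) The quotient $P_\lambda(q^\mu t^\rho)/P_\lambda(t^\rho)$ is symmetric in the dominant weights $\lambda,\mu$, and
\[
P_\lambda(t^\rho)=X_\lambda(t^\rho)^{-1}\prod_{\alpha>0}
\frac{(t_\alpha X_\alpha(t^\rho);q_\alpha)_{(\lambda,\alpha^\vee)}}{(X_\alpha(t^\rho);q_\alpha)_{(\lambda,\alpha^\vee)}}.
\]

(d) There are automorphisms $\tau_+,\tau_-$ of $\HH$ which fix $H_0$ and lift the matrices
$\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ and $\bigl(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr)$. The
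first fixes every $X_b$ and the second every $Y_b$. For a minuscule fundamental weight $\omega$, the elements
$\tau_+(Y_\omega)$ and $\tau_-(X_\omega)$ are scalar multiples of $X_\omega Y_\omega$ and $Y_\omega X_\omega$. On $\cS$, the map
$\tau_+$ is the substitution $Z^b\mapsto q^{-(b,b)/2}X_{-b}Z^b$, and $\tau_-$ is conjugation by the operator
\[
P_\lambda\mapsto g(\lambda)P_\lambda,\qquad g(\lambda)=q^{-(\lambda,\lambda)/2}X_\lambda(t^\rho)^{-1}.
\]
\end{fact}

An iterated torus knot is given by coprime pairs $(r_1,s_1),\dots,(r_d,s_d)$. Choose a word $\gamma_i$ in $\tau_\pm^{\pm1}$ whose
matrix has first column $(r_i,s_i)$. For $f\in\K[P]^W\subset\cS$ let $\phi_i(f)=\gamma_i(f)\cdot1$, which again lies in $\K[P]^W$.
The \emph{DAHA--Jones polynomial} of \cite{Ch2,CD1} is
\begin{equation}\label{eq.JD}
JD(\lambda)=\frac{\bigl(\phi_1\cdots\phi_d(P_\lambda)\bigr)(t^\rho)}{P_\lambda(t^\rho)}.
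\end{equation}

\subsection{Holonomic families of operators}

Let $\cA$ be the algebra of formal sums
\[
A=\sum_{\beta\in P}X_\beta\,a_\beta(Z),\qquad\text{with}\qquad a(Z)X_\beta=X_\beta\,a(q^\beta Z).
\]
Here the $a_\beta$ are rational functions, and they vanish for $\beta$ outside a finite union of sets $\mu-\Qp$. The algebra $\cA$
contains $\cD'$. It also contains $\cD$, by expansion in the $X_{-\alpha}$ with $\alpha>0$. For elements of $\cD$ the $a_\beta$ are
Laurent polynomials.

Let $\cA_0\supset\cD$ be the subalgebra in which all $a_\beta$ are regular at all points $q^\mu$. It acts on formal series with
support of the same kind, by
\[
A\cdot X_\mu=\sum_\beta a_\beta(q^\mu)X_{\mu+\beta}.
\]
This extends the action of $\cS$ on $\K[P]^W$. We will use repeatedly that the points $q^\lambda$, with $\lambda$ dominant and far from
the walls, are Zariski dense.

The functions $\Z^e\times P\to\K(Z)$ form a module over $\T_{e+2\operatorname{rk}P}$. The discrete variables are treated as before.
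The remaining generators multiply by a coordinate of $Z$, or dilate that coordinate by $v$.

\begin{definition}
A family $A(n)\in\cA$, with $n\in\Z^e$, is \emph{holonomic} if the function $(n,\beta)\mapsto a_{n,\beta}(Z)$ is holonomic in this
module. For $e=0$ we speak of a holonomic element.
\end{definition}

\begin{lemma}\label{lem.sample}
Let $A(n)$ be a family in $\cA$, and let $\xi$ be a point of the torus whose coordinates are new indeterminates.
\begin{itemize}
\item[(a)] The family is holonomic if and only if $(n,\beta,\mu)\mapsto a_{n,\beta}(\xi q^\mu)$ is a holonomic function over $\K(\xi)$.
\item[(b)] If the family is holonomic and lies in $\cA_0$, then $(n,\beta,\mu)\mapsto a_{n,\beta}(q^\mu)$ is holonomic.
\item[(c)] A family in $\cD$ is holonomic if and only if the coefficient of $X_\beta Z^b$ is a holonomic function of $(n,\beta,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
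Evaluation at $\xi q^\mu$ or at $q^\mu$ turns multiplication by $Z^b$ into multiplication by $q^{(b,\mu)}$, up to a scalar. It turns
dilation by $q^{\mu'}$ into the shift of $\mu$ by $\mu'$. On both sides these operators give a subgroup of finite index among the
monomials. Evaluation does not increase the dimension of a span. This proves (b) and half of (a).

For the other half, note that the points $\xi q^\mu$ are Zariski dense over $\K(\xi)$. So evaluation sends $\K$--independent functions to
$\K(\xi)$--independent functions.

In (c), taking coefficients is injective. It turns multiplications into shifts and dilations into multiplications.
\end{proof}

In particular, a family of polynomials $f(n)\in\K[P]$ is holonomic exactly when its coefficient of $X_\mu$ is holonomic in $(n,\mu)$.

Define two operations on $\cA$ by
\[
\bigl(X_\beta a(Z)\bigr)^*=a(Z^{-1})X_\beta,\qquad
\mathsf g\bigl(X_\beta a(Z)\bigr)=g(\beta)\,X_\beta Z^{-\beta}a(Z).
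\]
The first is an anti-involution which preserves $\cD$ and $\cD'$. The second is conjugation by the operator
$X_\mu\mapsto g(\mu)X_\mu$.

\begin{lemma}\label{lem.families}
Holonomic families in $\cA$ are closed under products, under $*$, and under $\mathsf g^{\pm1}$. If $A(n)\in\cA_0$ and $f(n)\in\K[P]$ are
holonomic families, then the coefficient of $X_\mu$ in $A(n)\cdot f(n)$ is holonomic in $(n,\mu)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem.sample}(a) and Fact~\ref{fact.closure}. The coefficient of $X_\beta$ in $A(n)B(n)$, evaluated at $\xi q^\mu$, is the
finite sum
\[
\sum_{\beta'}a_{n,\beta-\beta'}(\xi q^{\mu+\beta'})\,b_{n,\beta'}(\xi q^\mu).
\]
For $A(n)^*$ it is $a_{n,\beta}(\xi^{-1}q^{-\mu-\beta})$, and $\xi^{-1}$ is as generic as $\xi$. The operation $\mathsf g$ multiplies it by
$g(\beta)X_{-\beta}(\xi)q^{-(\beta,\mu)}$.

The coefficient in the last assertion is the finite sum $\sum_{\mu'}a_{n,\mu-\mu'}(q^{\mu'})f_{\mu'}(n)$, and
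Lemma~\ref{lem.sample}(b) applies.
\end{proof}

\subsection{The transition operator}

The operator below is the Harish-Chandra series of Macdonald theory \cite{LS}. We construct it in the form that we need.

\begin{lemma}\label{lem.C}
There is an element $C=\sum_{\beta\in\Qp}X_{-\beta}\,c_\beta(Z)$ of $\cA_0$, with $c_0=1$, such that
\[
L_f\,C=C\,f(t^\rho Z)\quad\text{for }f\in\K[P]^W,\qquad C\cdot X_\lambda=P_\lambda\quad\text{for dominant }\lambda.
\]
It is invertible in $\cA_0$.
\end{lemma}

\begin{proof}
Write $L_f=\sum_\beta X_\beta a_\beta(Z)$, and let $m_\lambda$ be the orbit sum of $X_\lambda$. For fixed $\beta$ and $\lambda$ far from the
walls, the coefficient of $X_{\lambda+\beta}$ in $L_fm_\lambda$ is $a_\beta(q^\lambda)$. Since $L_f$ is triangular on orbit sums, we get
$a_0=f(t^\rho Z)$, and $a_\beta=0$ unless $-\beta\in\Qp$. The first equation of the lemma therefore reads
\begin{equation}\label{eq.cbeta}
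\bigl(f(t^\rho Z)-f(t^\rho q^{-\beta}Z)\bigr)c_\beta(Z)=\sum_{0\le\beta'<\beta}a_{\beta'-\beta}(q^{-\beta'}Z)\,c_{\beta'}(Z).
\end{equation}

Choose $f_0\in\K[P]^W$ whose exponents span $P\otimes\Q$. For $f=f_0$ the bracket is nonzero for every $\beta\ne0$, so \eqref{eq.cbeta} defines
$C$. For the same reason, the centralizer of $f_0(t^\rho Z)$ in $\cA$ is $\K(Z)$. The $L_f$ commute, so $C^{-1}L_fC\in\K(Z)$. Comparing leading
terms gives $C^{-1}L_fC=f(t^\rho Z)$ for all $f$.

The $t_\alpha$ are independent of $q$, and $t^\rho$ has trivial stabilizer in $W$. Hence, for $\mu\in P$ and $\beta\ne0$, the points
$t^\rho q^\mu$ and $t^\rho q^{\mu-\beta}$ lie in different $W$--orbits, and some $f$ separates them. By \eqref{eq.cbeta} and induction,
$c_\beta$ is regular at $q^\mu$. So $C$ lies in $\cA_0$, and so does $C^{-1}=\sum_j(1-C)^j$.

Finally, $C\cdot X_\lambda-P_\lambda$ satisfies the eigenvalue equations of $P_\lambda$, and all its exponents are smaller than $\lambda$. A
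maximal exponent $\lambda-\beta$ would give $f(t^\rho q^{\lambda-\beta})=f(t^\rho q^\lambda)$ for all $f$, which is impossible. So the difference
is zero.
\end{proof}

Next we record the bispectrality of $C$; compare \cite{vM}. By Fact~\ref{fact.daha}(c), for each $b\in P$ there is a unit $\eta_b$ of $\cR(Z)$ with
$\eta_b(q^\lambda)=P_\lambda(t^\rho)/P_{\lambda+b}(t^\rho)$ for $\lambda$ far from the walls. These units satisfy
$\eta_b(q^{b'}Z)\eta_{b'}(Z)=\eta_{b+b'}(Z)$. Therefore
\[
\theta\bigl(h(X)Z^b\bigr)=X_b\,\eta_b(Z)\,h(t^\rho Z)
\]
defines an anti-isomorphism $\theta\colon\cD\to\cD'$ which takes $\cR(X)$ to $\cR(Z)$.

\begin{lemma}\label{lem.pieri}
For $f\in\K[P]^W$ we have $f(X)\,C=C\,\theta(L_f)$.
\end{lemma}

\begin{proof}
Write $L_f=\sum_bh_b(X)Z^b$. Evaluate the equation $L_fP_\mu=f(q^\mu t^\rho)P_\mu$ at $q^\lambda t^\rho$, with $\lambda$ far from the walls, and apply
the symmetry in Fact~\ref{fact.daha}(c). The result says that the Pieri rule
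\[
fP_\lambda=\sum_bh_b(q^\lambda t^\rho)\,\eta_b(q^\lambda)\,P_{\lambda+b}
\]
holds at every point $q^\mu t^\rho$ with $\mu$ dominant. So it holds identically. Hence the coefficients of $f(X)C$ and $C\theta(L_f)$ agree at a Zariski
dense set of points $q^\lambda$.
\end{proof}

\subsection{$q$--holonomicity of the transition operator}

Let $\mathcal L\subset\cD$ be the algebra of all the $L_f$.

\begin{lemma}\label{lem.finite}
There are finitely many $d_i,d'_j\in\cD$ such that
\[
\cD=\sum_i\cR(X)\,d_i\,\mathcal L=\sum_j\mathcal L\,d'_j\,\cR(X).
\]
\end{lemma}

\begin{proof}
Let $\ee_0=|W|^{-1}\sum_{w\in W}w$. The maps $d\mapsto d\ee_0$ and $d\mapsto\ee_0d$ are injective on $\cD$, and $(\cD\rtimes W)\ee_0=\cD\ee_0$. If
$y\in\K[Y]^W$ acts on $\K[P]^W$ as $L\in\mathcal L$, then $y\ee_0=L\ee_0=\ee_0L$.

The ring $\K[Y]$ is finite over $\K[Y]^W$. So by Fact~\ref{fact.daha}(a), $\cD\rtimes W$ is a finite sum of spaces $\cR(X)\,h\,\K[Y]^W$. Multiplying by
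$\ee_0$ on the right gives the first equality.

In the same way, $\cD\rtimes W$ is finitely generated over the noetherian commutative ring $\K[Y]^W\otimes\cR(X)$, where the first factor acts on the left and
the second on the right. The subspace $\ee_0\cD$ is a submodule, so it is finitely generated. This is the second equality.
\end{proof}

\begin{proposition}\label{prop.C}
The elements $C$ and $C^{-1}$ are holonomic.
\end{proposition}

\begin{proof}
Suppose that $B\in\cA$, and that $\mathcal U\subset\cD$ and $\mathcal U'\subset\cD'$ are subalgebras with
\begin{gather*}
\mathcal UB\subset B\,\cR(Z),\qquad B\,\mathcal U'\subset\cR(X)\,B,\\
\cD=\sum_i\cR(X)\,x_i\,\mathcal U,\qquad \cD'=\sum_j\mathcal U'\,x'_j\,\cR(Z),
\end{gather*}
where both sums are finite. We claim that $B$ is holonomic.

Let $M$ be the span of $\cD B\cD'$. Using first $\mathcal U'$ and then $\mathcal U$, we find
\[
M=\sum_j\cD\,B\,x'_j\,\cR(Z)=\sum_{i,j}\cR(X)\,x_i\,B\,\cR(Z)\,x'_j\,\cR(Z).
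\]
Each $\cR(Z)\,x'_j\,\cR(Z)$ lies in a finite sum of spaces $X_b\,\cR(Z)$. So $M$ is finitely generated over $\cR(X)\otimes\cR(Z)$, acting on the left and on
the right. Moreover, $M$ is stable under conjugation by $Z^b$, which dilates $X$, and under conjugation by $X_b$, which dilates $Z$. Now apply
Lemma~\ref{lem.criterion} to $M\subset\cA$. The coordinates of $X$ and $Z$ play the role of the $Q_i$, and the dilations that of the $E_i$. This proves the claim.

For $B=C$ take $\mathcal U=\mathcal L$ and $\mathcal U'=\theta(\mathcal L)$. The two inclusions are Lemmas~\ref{lem.C} and~\ref{lem.pieri}. The two finite sums are
the first equality of Lemma~\ref{lem.finite} and its image under $\theta$.

For $B=(C^{-1})^*$ take $\mathcal U=\mathcal L^*$ and $\mathcal U'=\theta(\mathcal L)^*$. The same two lemmas give
\[
L_f^*B=B\,f(t^\rho Z^{-1}),\qquad B\,\theta(L_f)^*=f(X)B.
\]
The finite sums come from the second equality of Lemma~\ref{lem.finite}, by applying $d\mapsto d^*$ and $d\mapsto\theta(d)^*$. Finally, $C^{-1}=B^*$ is holonomic
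by Lemma~\ref{lem.families}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.3}}

We prove a more general statement.

\begin{theorem}\label{thm.4}
{\rm(a)} The automorphisms $\tau_\pm^{\pm1}$ preserve holonomic families in $\cS$.

{\rm(b)} The Macdonald polynomials $P_\lambda$ form a holonomic family.

{\rm(c)} If $f(n)$ and $f'(n)$ are holonomic families in $\K[P]^W$, then so is $\gamma(f(n))\cdot f'(n)$, for every word $\gamma$ in $\tau_\pm^{\pm1}$.

{\rm(d)} If $f(n)$ is a holonomic family in $\K[P]^W$, then the coefficient of $P_\mu$ in $f(n)$ is holonomic in $(n,\mu)$.
\end{theorem}

\begin{proof}
(a) The coefficient of $X_\beta Z^b$ in $\tau_+^{\pm1}(A)$ is $q^{\mp(b,b)/2}$ times the coefficient of $X_{\beta\pm b}Z^b$ in $A$. So Lemma~\ref{lem.sample}(c)
settles the case of $\tau_+$.

For $\tau_-$, we claim that
\[
\tau_-^{\pm1}(A)=C\,\mathsf g^{\pm1}(C^{-1}AC)\,C^{-1}\qquad\text{for }A\in\cS.
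\]
Indeed, if $AP_\lambda=\sum_\mu A_{\mu\lambda}P_\mu$, then $C^{-1}AC$ sends $X_\lambda$ to $\sum_\mu A_{\mu\lambda}X_\mu$. By Fact~\ref{fact.daha}(d), the elements
$C^{-1}\tau_-^{\pm1}(A)C$ and $\mathsf g^{\pm1}(C^{-1}AC)$ of $\cA_0$ both send $X_\lambda$ to
\[
\sum_\mu\bigl(g(\mu)/g(\lambda)\bigr)^{\pm1}A_{\mu\lambda}X_\mu
\]
for every dominant $\lambda$. So they are equal. Now use Proposition~\ref{prop.C} and Lemma~\ref{lem.families}.

(b) Apply Lemma~\ref{lem.families} to $C\cdot X_\lambda$, and multiply by the indicator function of the dominant cone.

(c) The family $f(n)$ is holonomic in $\cS$. Apply (a), and then Lemma~\ref{lem.families}.

(d) This is the coefficient of $X_\mu$ in $C^{-1}\cdot f(n)$, so Proposition~\ref{prop.C} and Lemma~\ref{lem.families} apply.
\end{proof}

By (b) and (c), the family $\phi_1\cdots\phi_d(P_\lambda)$ is holonomic. Its value at $t^\rho$ is the finite sum of its coefficients multiplied by $X_\mu(t^\rho)$, so
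this value is holonomic in $\lambda$. By Fact~\ref{fact.daha}(c), $1/P_\lambda(t^\rho)$ is holonomic as well. Theorem~\ref{thm.3} follows. \qed

\begin{remark}
The invariants of iterated torus links in \cite{CD2} are built, before normalization, from the operations in (c). So they are holonomic in all colors together. By (b),
(c) and (d), the structure constants of the Macdonald polynomials of any of our root systems are holonomic in their three indices.
\end{remark}

\section{DAHA superpolynomials}\label{sec.super}

\subsection{The stable construction}

Let $\Lambda$ be the ring of symmetric functions over $\Q(q,t)$, with power sums $p_k$ and Macdonald functions $P_\lambda$. Let $\pi_N$ be the restriction to $N$
variables. It kills $P_\lambda$ if $\lambda$ has more than $N$ rows, and otherwise it gives the Macdonald polynomial of $GL_N$. Write $n(\lambda)=\sum_i(i-1)\lambda_i$,
and let $\lambda'$ be the transpose of $\lambda$. Define operators on $\Lambda$ by
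\[
\nabla P_\lambda=q^{-n(\lambda')}t^{n(\lambda)}P_\lambda,\qquad \varepsilon_j=\nabla^j\,\frac{p_1}{1-q}\,\nabla^{-j}\quad(j\in\Z).
\]

We need one result about the elliptic Hall algebra. Its relations are symmetric in $q$ and $t^{-1}$, and its generators of positive rank are polynomials in those of rank
one \cite{BS}. It maps onto the spherical DAHA of every $GL_N$, compatibly with the modular group \cite[Theorem 3.1]{SV}. We use these results in the following form.

\begin{fact}\label{fact.EHA}
Let $r\ge1$ and $s$ be coprime, and let $\gamma$ have first column $(r,s)$. There are noncommutative polynomials $U_k$, for $k\ge1$, in letters indexed by $j\in\Z$, with the
following properties.
\begin{itemize}
\item The coefficients of $U_k$ lie in $\Q(q,t)$ and are invariant under $(q,t)\mapsto(t^{-1},q^{-1})$.
\item Every monomial of $U_k$ has $kr$ letters, and their indices add up to $ks$.
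\item For every $N$ there is a scalar $\kappa\ne0$ such that, for all $k$, in the spherical DAHA of $GL_N$,
\[
\frac{\gamma(p_k)}{1-q^k}=\kappa^k\,U_k\Bigl(\frac{\tau_-^j(p_1)}{1-q}:j\in\Z\Bigr).
\]
\end{itemize}
\end{fact}

For $GL_N$, the number $g(\lambda)$ differs from the eigenvalue of $\nabla$ by the $|\lambda|$th power of a constant. Hence $\pi_N$ intertwines $U_k(\varepsilon)$ with a
multiple of $\gamma(p_k)$. This holds for all $N$, so the operators $U_k(\varepsilon)$ commute.

Let $f\mapsto f^{(r,s)}$ be the algebra homomorphism $\Lambda\to\operatorname{End}\Lambda$ that sends $p_k/(1-q^k)$ to $U_k(\varepsilon)$. For homogeneous $f$ we then have
\begin{equation}\label{eq.restrict}
\pi_N\circ f^{(r,s)}=\kappa_N^{\deg f}\,\gamma(\pi_Nf)\circ\pi_N,
\end{equation}
where $\kappa_N\neq0$ depends only on $r,s,N$.

Present an iterated torus knot by pairs $(r_i,s_i)$ with $r_i\ge1$; the $s_i$ may have any sign. Put $\Phi_i(f)=f^{(r_i,s_i)}\cdot1$. Let $\ev_a$ be the homomorphism
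$p_k\mapsto(1-a^k)/(1-t^k)$. The \emph{DAHA superpolynomial} is
\begin{equation}\label{eq.H}
\mathcal H(\lambda;q,t,a)=\frac{\ev_a(F_\lambda)}{\ev_a(P_\lambda)},\qquad F_\lambda=\Phi_1\cdots\Phi_d(P_\lambda).
\end{equation}
By \eqref{eq.restrict}, its value at $a=t^N$ is the DAHA--Jones polynomial of $GL_N$, up to the $|\lambda|$th power of a constant. This description comes from \cite{GN} and
\cite[Section 7]{MS}. It agrees with \cite{CD1} up to a monomial normalization and the sign of $a$.

\subsection{A bound on the number of rows}

\begin{proposition}\label{prop.rows}
If $f$ is a linear combination of $P_\lambda$ with at most $\ell$ rows, then $f^{(r,s)}\cdot1$ is a linear combination of $P_\mu$ with at most $r\ell$ rows.
\end{proposition}

\begin{proof}
We first prove the statement for columns. Let $\Lambda_{\le\ell}$ be the span of the $P_\lambda$ with $\lambda_1\le\ell$. It consists of the symmetric functions of degree at
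most $\ell$ in each variable, and it is spanned by the products of at most $\ell$ elementary symmetric functions $e_j$. So it suffices to show that
\begin{equation}\label{eq.columns}
e_j^{(r,s)}\,\Lambda_{\le\ell}\subset\Lambda_{\le\ell+r}\qquad\text{for all }\ell\ge0.
\end{equation}
By \eqref{eq.restrict} we may work in $GL_N$, with $N$ large.

Let $\omega=(1^j,0^{N-j})$. The polynomial $\ee\cdot X_\omega$ is symmetric and has exponents in $W\omega$. It is nonzero, as one sees at $t=1$. Hence $\ee X_\omega\ee$ is a
nonzero multiple of $e_j\ee$, and $\gamma(e_j)\ee$ is a multiple of $\ee\,\gamma(X_\omega)\,\ee$.

By the Euclidean algorithm we may take $\gamma=\tau_-^i\gamma'$, where $i\in\Z$ and $\gamma'$ is a product of nonnegative powers of $\tau_\pm$. By Fact~\ref{fact.daha}(d),
$\gamma(X_\omega)$ is then a multiple of a word in $X_\omega$ and $Y_\omega^{\pm1}$ with exactly $r$ letters $X_\omega$.

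Consider the span of the monomials with exponents in $[0,\ell]^N$. It is preserved by $H_0$, because the generator attached to a simple reflection $s_\alpha$ sends $X_b$ to a
combination of monomials on the segment from $b$ to $s_\alpha b$. It is also preserved by the cyclic shift of the variables twisted by $q$, and hence by $Y_\omega^{\pm1}$.
Multiplication by $X_\omega$ raises $\ell$ by one. This proves \eqref{eq.columns}.

To pass to rows, let $\iota$ be the ring automorphism of $\Lambda$ that sends $(q,t)$ to $(t^{-1},q^{-1})$ and fixes every $p_k/(1-q^k)$. By Macdonald's duality
\cite[VI, (4.14) and (5.1)]{Ma1}, $\iota(P_\lambda)$ is a nonzero multiple of $P_{\lambda'}$. The substitution takes the eigenvalue of $\nabla$ on $P_\lambda$ to its eigenvalue
on $P_{\lambda'}$. So $\iota$ commutes with $\nabla$ and with the $\varepsilon_j$. By Fact~\ref{fact.EHA} it commutes with the $U_k(\varepsilon)$. Thus
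$\iota(f^{(r,s)}\cdot1)=\iota(f)^{(r,s)}\cdot1$, and the statement for rows follows from that for columns.
\end{proof}

\subsection{Proof of Theorem \ref{thm.2}}

Put $N=\ell r_1\cdots r_d$. By Proposition~\ref{prop.rows}, if $\lambda$ has at most $\ell$ rows, then
\[
F_\lambda=\sum_\mu b_{\lambda\mu}P_\mu,
\]
where the sum is finite and $\mu$ has at most $N$ rows. So $b_{\lambda\mu}$ is also the coefficient of $P_\mu$ in $\pi_NF_\lambda$. The map $\Phi_i$ multiplies degrees by $r_i$.
Hence \eqref{eq.restrict} gives
\[
\pi_NF_\lambda=\kappa^{|\lambda|}\,\phi_1\cdots\phi_d(\pi_NP_\lambda)
\]
for a constant $\kappa$. By Theorem~\ref{thm.4} for $GL_N$, the function $b_{\lambda\mu}$ is holonomic on $\Z^\ell\times\Z^N$.

For $\mu$ with at most $N$ rows, Macdonald's specialization formula \cite[VI, (6.17)]{Ma1} gives
\[
\ev_a(P_\mu)=P_\mu(1,t,\dots,t^{N-1})\prod_{i=1}^N\frac{(at^{1-i};q)_{\mu_i}}{(t^{N+1-i};q)_{\mu_i}}.
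\]
By Fact~\ref{fact.daha}(c), this function of $\mu$ and its reciprocal are holonomic. By Fact~\ref{fact.closure}, so is
\[
\mathcal H(\lambda;q,t,a)=\frac1{\ev_a(P_\lambda)}\sum_\mu b_{\lambda\mu}\,\ev_a(P_\mu).
\]
This completes the proof. \qed

\end{document}
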